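# Which large Steiner triple systems can be nested?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ming, Feng and Zhang proved that every large $(v,k,\lambda)$-BIBD with $k\ge 2\lambda+2$ has a nesting, and asked whether the same holds in the extremal case $k=2\lambda+1$. We settle the case $\lambda=1$. A sufficiently large Steiner triple system of order $v\equiv1\pmod 6$ has a nesting unless $v\equiv 19\pmod{24}$ and it has a subsystem of order $(v-1)/2$, in which case it has none. We also show that for every $\lambda$ there are infinitely many $(v,2\lambda+1,\lambda)$-BIBDs that satisfy the known necessary condition but have no nesting.

## 1. Introduction

A *$(v,k,\lambda)$-BIBD* $(X,\mathcal B)$ consists of $v$ points and a family of $k$-subsets, called blocks, covering each pair exactly $\lambda$ times. A Steiner triple system STS$(v)$ is a $(v,3,1)$-BIBD.

A *nesting* is a map $\phi:\mathcal B\to X$, with $\phi(B)\notin B$, such that the sets $B\cup\{\phi(B)\}$ cover each pair at most $\lambda+1$ times. Equivalently, the *stars* $\{\{\phi(B),x\}:x\in B\}$ are pairwise disjoint. The nesting is *perfect* if the stars cover all pairs. A design has a nesting exactly when its incidence graph has harmonious chromatic number $v$ [3].

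**Previous results.**

* Nested triple systems were studied by Colbourn and Colbourn [4]. Stinson [16] proved that *some* STS$(v)$ has a nesting if and only if $v\equiv1\pmod6$.
* Buratti, Kreher and Stinson [2] showed that a nesting requires $k\ge2\lambda+1$. They also showed that it is perfect exactly when $k=2\lambda+1$, and that then $v\equiv1\pmod{2k}$.
* Ming, Feng and Zhang [12] proved that if $k\ge2\lambda+2$ and $v$ is large, then *every* $(v,k,\lambda)$-BIBD has a nesting. For $k=2\lambda+1$ and large $v\equiv1\pmod{2k}$, they proved that *some* design has one, and asked whether every design does.

To our knowledge this question was open for every $\lambda$.

**Theorem 1.** *There is $v_0$ such that an STS$(v)$ with $v\ge v_0$ has a nesting if and only if either*

* *$v\equiv1,7$ or $13\pmod{24}$, or*
* *$v\equiv19\pmod{24}$ and the system has no subsystem of order $(v-1)/2$.*

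Together with [12], this determines exactly which large $(v,k,1)$-BIBDs can be nested, for every fixed $k$.

**Theorem 2.** *Let $\lambda\ge1$ and $k=2\lambda+1$. For infinitely many $v\equiv1\pmod{2k}$ there is a $(v,k,\lambda)$-BIBD, without repeated blocks, that has no nesting.*

Thus the question in [12] has a negative answer for every $\lambda$. We do not characterise the nestable designs with $k=2\lambda+1\ge5$.

**Method.** As in [12], a nesting is a matching in an auxiliary hypergraph. For $k=2\lambda+1$ the matching must be perfect, so we use absorption. The scheme of reserve, omni-absorber, regularity boost and nibble follows Keevash [10], Glock, Kühn, Lo and Osthus [8], and Delcourt and Postle [5]. Switchers made of two cycles with the same colours appear in [9, 13], and routing networks are used for absorption in [14].

The main difficulty, as in Montgomery's work on Latin squares [13], is that an arbitrary triple system may be close to an abelian group without being one. Absorbers then preserve an invariant that the system as a whole does not have. We identify this invariant as a class of quadratic forms (§4), show that it is the only obstacle to absorption (§§5–7), and correct it using a few exceptional blocks (§8).

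## 2. The parity obstruction

**Lemma 3.** *Let $k=2\lambda+1$. If a set $S$ of points with $|S|\equiv2\pmod4$ meets every block of a $(v,k,\lambda)$-BIBD in an even number of points, then the design has no nesting.*

*Proof.* Since $k|\mathcal B|=\binom v2$, the stars of a nesting partition the pairs. Each star contains an even number of pairs inside $S$, but $\binom{|S|}2$ is odd. ∎

Suppose an STS$(v)$ has a subsystem of order $(v-1)/2$ with complement $S$. Each of the $(v-1)/2$ blocks through a point of $S$ contains at most one point of the subsystem, and hence exactly one. So every block meets $S$ in $0$ or $2$ points. If $v\equiv19\pmod{24}$, then $|S|\equiv2\pmod 4$. With the known condition $v\equiv 1\pmod 6$, this proves necessity in Theorem 1.

The standard doubling construction embeds any STS$(w)$ in an STS$(2w+1)$. Taking $w\equiv9\pmod{12}$ proves Theorem 2 for $\lambda=1$.

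For larger $\lambda$ we use the following case of a theorem of Lamken and Wilson [11, Theorem 13.1]. Let $\mathcal F$ be a finite family of arc-coloured simple digraphs. For $F\in\mathcal F$, let $\mu(F)$ list the number of arcs of each colour. The *degree vector* of a vertex lists its in- and out-degree in each colour. Suppose the all-ones vector $\mathbf 1$ is a positive rational combination of the $\mu(F)$. Let $\alpha$ and $\beta$ be the least positive integers such that $\alpha\mathbf 1$ is an integer combination of degree vectors and $\beta\mathbf 1$ is an integer combination of the $\mu(F)$. Then, for large $m$ with $\alpha\mid m-1$ and $\beta\mid m(m-1)$, the digraph on $[m]$ with one arc of each colour on each ordered pair of distinct vertices decomposes into copies of members of $\mathcal F$.

*Proof of Theorem 2 for $k\ge5$.* Let $I=\{0,\dots,k-2\}$. Take each labelling $\ell:[k]\to I$ that uses $0$ exactly twice or not at all. Put into $\mathcal F$ the complete digraph on $[k]$ in which the arc $(x,y)$ has colour $(\ell(x),\ell(y))$.

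The average of $\mu$ over labellings with two zeros is $2$ on colours involving $0$, and $(k-3)/(k-2)<2$ on all other colours. The average over labellings with no zero is $0$ on the former colours and a positive constant on the latter. So $\mathbf 1$ is a positive rational combination as required.

For each $i\in I$ there are two vertices labelled $i$, in members of $\mathcal F$, whose neighbours together carry every label exactly twice. For $i=0$, use the neighbour labels $I$ twice. For $i\neq0$, split two copies of $I$ into equal halves with both zeros in the same half. Summing these degree vectors gives $2\cdot\mathbf 1$, so $\alpha\mid2$.

By the Chinese remainder theorem, there are infinitely many $m$ with $m\equiv1\pmod4$, $k\mid m$ and $\beta\mid m(m-1)$. For large such $m$, turn each labelled copy in a decomposition into a block $\{(x,\ell(x))\}$ on $[m]\times I$. Add the blocks $\{\infty\}\cup(\{x\}\times I)$. This gives a $(v,k,1)$-BIBD with $v=m(k-1)+1\equiv1\pmod{2k}$. Every block meets $S=\{\infty\}\cup([m]\times\{0\})$ in $0$ or $2$ points, and $|S|\equiv2\pmod4$.

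Take the union of $\lambda$ images of this design under independent random permutations preserving $S$. The expected number of repeated blocks is $O(v^{4-k})=o(1)$. Now apply Lemma 3. ∎

## 3. Set-up

The rest of the paper proves sufficiency in Theorem 1. Let $(X,\mathcal B)$ be an STS$(n)$ satisfying its condition. We argue along an arbitrary sequence of such systems with $n\to\infty$. Put $r=(n-1)/2$, and let $x\circ y$ be the third point of the block through $x$ and $y$.

An *element* is a pair of points or a block, and $\mathcal E$ is the set of elements. Let $H$ be the hypergraph on $\mathcal E$ with edges
$$e(B,a)=\{B\}\cup\{ax:x\in B\}\qquad(B\in\mathcal B,\ a\notin B).$$
We call $a$ the *apex*. The hypergraph $H$ is $4$-uniform, $(n-3)$-regular and linear, meaning that two edges share at most one element.

A set of elements is *matchable* if it is a disjoint union of edges. It is *balanced* if it has three times as many pairs as blocks. We must show that $\mathcal E$ is matchable.

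For $W\subseteq\mathcal E$, let $\operatorname{pt}(W)$ be the set of points in its members. A set $F$ of points and elements is *$d$-bounded* if it contains at most $d$ points and every point lies in at most $d$ of its elements. We say that $W$ *avoids $F$ off $P$* if $W\cap F=\emptyset$ and $\operatorname{pt}(W)\cap F\subseteq P$. Any two elements of an edge share a point, so linearity gives:

> (∗) If $t\in\mathcal E$ and $F$ is $d$-bounded, then $e\setminus\{t\}$ avoids $F$ off $t$ for all but $O(d)$ of the edges $e\ni t$.

*Small* means of size at most $(\log n)^{C}$, and *sparse* means $n^{1-c}$-bounded, for constants $C,c>0$. In each lemma, the exponents in the conclusion depend only on those in the hypotheses. Bounds of the form "small" never depend on the sparse set being avoided. The bounds are therefore uniform when a lemma is applied repeatedly.

**Lemma 4.** *Let $1\le d\le n$. Let $P_1,\dots,P_m\subseteq X$, where $m\le dn$ and each point is in at most $d$ of these sets. Let $\mathcal W_i$ be families of sets of at most $\ell$ elements. Suppose that for every $3\ell\sqrt{dn}$-bounded $F$, each $\mathcal W_i$ has a member avoiding $F$ off $P_i$. Then there are pairwise disjoint $W_i\in\mathcal W_i$ whose union is $3\ell\sqrt{dn}$-bounded.*

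*Proof.* Choose the $W_i$ in turn. Let $F$ consist of the elements already used and the points lying in at least $\sqrt{dn}$ of them. There are at most $3\ell\sqrt{dn}$ such points. No point ever lies in more than $\sqrt{dn}+\ell+\ell d\le3\ell\sqrt{dn}$ used elements. ∎

We also need this special case of a theorem of Ehard, Glock and Joos [7, Theorem 1.2].

**Theorem 5.** *Let $\Delta$ be large. Consider a linear $3$- or $4$-uniform hypergraph with maximum degree at most $\Delta$ and edge set $E$, where $|E|\le\Delta^4$. Given at most $\Delta^2$ functions $\omega:E\to[0,3]$ with $\omega(E)\ge3\Delta^{3/2}$, there is a matching $M$ with $\omega(M)=(1\pm\Delta^{-1/1600})\,\omega(E)/\Delta$ for all of them.*

## 4. The invariant

Treat points as commuting variables. A block $\{x,y,z\}$ is identified with the linear form $x+y+z$, and a pair with the monomial $xy$. For a form $w$, let $s(w)$ be the sum of its coefficients and $\|w\|$ the sum of their absolute values. A form is small if $\|w\|$ is small.

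Call $(Y,\mathcal A)$ *$\varepsilon$-dense* if $\emptyset\ne Y\subseteq X$, $\mathcal A$ is a set of blocks inside $Y$, and each point of $Y$ lies in at most $\varepsilon n$ blocks outside $\mathcal A$. Then $|Y|\ge n-2\varepsilon n$. We always have $\varepsilon=o(1)$. For such a pair define:

* $V$ and $Q$, the groups of integer linear and quadratic forms in the variables $Y$;
* $V_0=\{u\in V:s(u)=0\}$;
* $L$, the subgroup of $V$ generated by $\mathcal A$, and $L_0=L\cap V_0$;
* $G=V_0/L_0$ and $\Gamma=Q/V_0L$, where a product of groups means the group generated by the products.

For a pair inside $Y$ and a block $B\in\mathcal A$, define values in $\Gamma$ by
$$\pi(xy)=xy,\qquad \pi(B)=-oB.$$
Here $o\in Y$ is a base point, whose choice does not affect $\pi$. Extend $\pi$ additively. Then $\pi(e(B,a))=0$ for $B\in\mathcal A$ and $a\in Y\setminus B$.

Let $\partial:Q\to V$ be the sum of all partial derivatives, so that $\partial(uu')=s(u)u'+s(u')u$. Fix $B_0\in\mathcal A$. We record three facts.

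**(F1)** *We have $\ker\partial=V_0V_0$ and $V_0L\cap\ker\partial=V_0L_0$.*

Indeed, the substitution $y\mapsto y-o$ sends $w$ to $w-o\,\partial w+s(w)o^2$. Since $2s(w)=s(\partial w)$, it fixes every $w\in\ker\partial$. Also, for $\alpha_j\in V_0$ we have $\partial\sum\alpha_jB_j=3\sum\alpha_j$. If this is zero, then $\sum\alpha_jB_j=\sum\alpha_j(B_j-B_0)$.

Consequently $\Gamma$ has the subgroup
$$\Gamma_0=V_0V_0/V_0L_0\cong\operatorname{Sym}^2G=(G\otimes G)/\langle g\otimes h-h\otimes g\rangle .$$

**(F2)** *If $\partial w=3\alpha$ with $\alpha\in V_0$, then the class of $w$ lies in $\Gamma_0$.* Indeed, $\partial(w-\alpha B_0)=0$.

**(F3)** *If $\alpha\in L_0$, $u\in V$ and $s(u)=3k$ for an integer $k$, then $\alpha u\in V_0L$.* Indeed, $\alpha u=(u-kB_0)\alpha+k\alpha B_0$.

**Lemma 6.** *Let $(Y,\mathcal A)$ be $\varepsilon$-dense.*

*(a) For $a,a'\in Y$ there are at least $n-4\varepsilon n-2$ pairs $(z,z')\in Y^2$, with distinct first entries and distinct second entries, such that $(a-a')-(z-z')$ is zero or a difference of two blocks of $\mathcal A$.*

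*(b) Every $u\in V_0$ is a difference of two points plus a signed sum of $O(\|u\|)$ blocks of $\mathcal A$. Hence $|G|\le n^2$ and $[V:L]=3|G|\le3n^2$.*

*Proof.* (a) If $a=a'$, take the pairs $(z,z)$. Otherwise take $(a'\circ c,\,a\circ c)$ for all $c\neq a,a'$ for which both blocks involved lie in $\mathcal A$.

(b) Given $a-a'$ and $b-b'$, part (a) lets us replace them by $z-z'$ and $y-y'$ with $z'=y$. Their sum is then a single difference. Iterate. ∎

Put $\Sigma=\sum_{x\in X}x$ and
$$\tau=\sum_{\{x,y\}\subseteq X}xy-o\sum_{B\in\mathcal B}B,$$
where the first sum is over all pairs. The next lemma is the only place where the hypothesis on subsystems is used. Its first part is akin to the rank computations in [6].

**Lemma 7.** *For $(Y,\mathcal A)=(X,\mathcal B)$ we have $\tau\in V_0L$.*

*Proof.* A character of $V/L$ is a map $\chi$ from $X$ to the unit circle with product $1$ on every block. Let $T=\sum_y\chi(y)$. Summing $\chi(x\circ y)=\overline{\chi(x)\chi(y)}$ over $y\ne x$ gives
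$$\chi(x)^3-T\chi(x)^2+\overline T\chi(x)-1=0.$$
So $\chi$ takes at most three values.

If it takes three, their product is $1$. For $x$ in one level set, $y\mapsto x\circ y$ then exchanges the other two level sets. This gives $3\mid n$, which is false.

If it takes two values $p$ and $q$, some block contains both, and we may assume $pq^2=1$. Then $p^2q\ne1$, so the $p$-points form a subsystem. For a $q$-point $x$, the map $y\mapsto x\circ y$ exchanges the $p$-points with the other $q$-points. So the subsystem has order $(n-1)/2$. Moreover $p^3=1$, whence $p^2=q^2$.

Thus $\chi^2$ is always constant, so $2G=0$ and $V/L\cong G\times\mathbb Z_3$. Let $f:V\to G$ be the resulting projection. Let $g_1,\dots,g_d$ be a basis of $G$, and let $S_i$ be the set of points $x$ for which $f(x)$ involves $g_i$.

If $d\ge1$, there is a subsystem of order $(n-1)/2$. This order is odd, so our hypothesis gives $n\equiv7\pmod{24}$. By the previous paragraphs, $|S_i|=|S_i\triangle S_j|=(n+1)/2$ for $i\ne j$. Hence $|S_i\cap S_j|=(n+1)/4$. The image of $\tau$ under the map $Q\to\operatorname{Sym}^2G$ induced by $f$ is therefore
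$$\sum_i\binom{|S_i|}2g_i^2+\sum_{i<j}\bigl(|S_i||S_j|-|S_i\cap S_j|\bigr)g_ig_j=0,$$
because $8\mid n+1$. If $d=0$, the image is trivially zero.

Finally, $\partial\tau=r(\Sigma-no)=3\alpha$ with $\alpha\in V_0$, since $3\mid r$. So $\tau-\alpha B_0$ lies in $V_0V_0$ and has image zero in $\operatorname{Sym}^2G$. It therefore lies in $V_0L_0$. ∎

We next remove a few blocks, so that the remaining ones generate their lattice robustly.

**Lemma 8.** *There are a small set $E\subseteq\mathcal B$ and disjoint edges $e(B,a_B)$, $B\in E$, with union $M_0$, such that the following hold. Put $\mathcal B_1=\mathcal B\setminus E$, and let $L_1,G_1,\Gamma_1,\pi_1$ be the objects $L,G,\Gamma,\pi$ for $(X,\mathcal B_1)$.*

*(a) If $|E'|\le\log^4n$, then $\mathcal B_1\setminus E'$ generates $L_1$.*

*(b) $\pi_1(\mathcal E\setminus M_0)=0$.*

*Proof.* Start with $E=\emptyset$. While (a) fails, add the offending set $E'$ to $E$. Each round at least doubles $[V:L_1]$, so by Lemma 6 we stop after $O(\log n)$ rounds.

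We claim that for distinct $B,B'\in\mathcal B$, the block $B$ is an integer combination of $\mathcal B\setminus\{B,B'\}$. Work modulo such combinations, and put
$$\delta(x)=\sum_{C\ni x}C=(r-1)x+\Sigma.$$
For each block $C\neq B,B'$ we have $\sum_{x\in C}\delta(x)\equiv3\Sigma$. If $C$ misses $B\cup B'$, this sum is congruent to $0$. If $C$ meets $B\cup B'$ only in one point of $B\setminus B'$, it is congruent to $B$. This proves the claim.

By (F3), the map $(\alpha_B)\mapsto\sum_{B\in E}\alpha_BB$ induces a homomorphism $\Psi:G_1^E\to\Gamma_1$. By Lemma 7, its image contains $\tau$. Choose $(g_B)$ uniformly from $\Psi^{-1}(\tau)$.

For $B\in E$ and $B'\neq B$, the claim gives a combination $\sum_{C\in E}c_CC\in L_1$ in which $B$ has coefficient $1$ and $B'$ does not occur. Then $(c_Cg)_{C\in E}\in\ker\Psi$ for all $g\in G_1$. Hence the $g_B$ are uniform and pairwise independent.

Put $\eta=(|E|+1)/n$. Let $\mu$ be the law of the class of $a-o$ in $G_1$, for uniform $a\in X$. By Lemma 6, $\mu$ is within total variation distance $O(\eta)$ of each of its translates. By averaging, it is within $O(\eta)$ of the uniform law.

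Given $(g_B)$, choose each $a_B$ independently and uniformly among the points $a$ with $a-o\in g_B$, failing if there are none. Each $a_B$, and each pair $(a_B,a_{B'})$ with $B\ne B'$, is within $O(\eta)$ of uniform. So with probability $1-O((|E|+1)^3/n)$, all the $a_B$ exist, are distinct, and lie outside $\operatorname{pt}(E)$. The edges $e(B,a_B)$ are then disjoint, and
$$\pi_1(\mathcal E\setminus M_0)=\tau-\sum_{B\in E}(a_B-o)B=0.\qquad∎$$

## 5. Good blocks

A *unit form* is a linear form with coefficients in $\{0,\pm1\}$. A *representation* of a unit form $u$ is an identity
$$u=\sum_{B\in M^+}B-\sum_{B\in M^-}B,$$
where each of $M^+$ and $M^-$ consists of pairwise disjoint blocks, and $M^+\cap M^-=\emptyset$. It *avoids* $F$ if $M^+\cup M^-$ avoids $F$ off the support of $u$.

We call $u$ *flexible in $\mathcal A$* if, for every sparse $F$, it has a representation avoiding $F$ that uses a small number of blocks, all in $\mathcal A$. A *cherry* is a pair of distinct intersecting blocks.

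**Lemma 9.** *Every family of at least $n^3/\log n$ cherries in a set $\mathcal A\subseteq\mathcal B$ contains a cherry $\{B,B'\}$ with the following property. For every $(n/\log^7n)$-bounded $F$, the form $B-B'$ has a representation avoiding $F$ by at most $7\log^6n$ blocks of $\mathcal A$.*

*Proof.* Form a graph on the ordered pairs of distinct points. For each cherry in the family, write its blocks as $\{x,y,z\}$ and $\{x,y',z'\}$, and add an edge from $(y,y')$ to $(z,z')$ with *label* $x$. An edge at a given vertex is determined by its label, and also by either coordinate of its other end.

Pass to a bipartite subgraph with at least half the edges. Put $\eta=1/\log n$. Inside this subgraph choose a subgraph $\Omega$, with $m$ edges and $N$ vertices, that maximises $m/N^{1+\eta}$. Then $m/N\ge cn/\log n$ for an absolute constant $c>0$. By maximality, a set of $\sigma N$ vertices with $\sigma\le1/2$ sends at least
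$$m\bigl(1-\sigma^{1+\eta}-(1-\sigma)^{1+\eta}\bigr)\ge m\sigma(1-2^{-\eta})$$
edges to its complement.

Consider the walk on $\Omega$ that takes each incident edge with probability $1/(2n)$ and otherwise stays put. It is lazy and symmetric, and has conductance $\Phi\ge c'/\log^2n$. The Sinclair–Jerrum bound [15] gives $|NP^t(p,q)-1|\le N(1-\Phi^2/2)^t$ for its transition probabilities. With $t=\lceil\log^6n\rceil$, all $t$-step and $3t$-step probabilities therefore lie in $[1/(2N),2/N]$.

Take any edge $pq$ of $\Omega$. We show that its cherry works. Run the walk for $3t$ steps from $p$, conditioned to end at $q$. Deleting idle steps gives a walk
$$p=(y_0,y_0'),\ (y_1,y_1'),\ \dots,\ (y_k,y_k')=q$$
with labels $x_1,\dots,x_k$. Here $k$ is odd, as $\Omega$ is bipartite. Thus
$$\sum_{i=1}^k(-1)^{i-1}\bigl(\{x_i,y_{i-1},y_i\}-\{x_i,y'_{i-1},y'_i\}\bigr)=y_0+y_k-y_0'-y_k'=B-B'.$$
This is a representation avoiding $F$ unless one of the following *defects* occurs:

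* two of the entries $x_i,y_i,y_i'$ coincide;
* an entry other than the four coordinates of $p$ and $q$ lies in $F$;
* one of the displayed blocks lies in $F$.

Split time into three intervals of $t$ steps. A defect is witnessed by at most two times or steps, so it remains visible after we erase the interior of one of the three intervals. For each interval, the law of what remains is at most $4$ times the law of two independent unconditioned walks, from $p$ and from $q$, of total length $2t$.

Expose those two walks step by step. Each step creates a defect with probability $O(t/n+\log^{-7}n)$. So the conditioned walk has a defect with probability $O(t^2/n+t\log^{-7}n)=o(1)$. ∎

**Lemma 10.** *If $\mathcal A$ contains all but $o(n^2)$ blocks, then so does some $\mathcal A'\subseteq\mathcal A$ with the following property. Every $B\in\mathcal A'$, and every difference $B-B'$ of a cherry in $\mathcal A'$, is flexible in $\mathcal A$.*

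*Proof.* Call a cherry *robust* if it lies in $\mathcal A$ and has the property in Lemma 9. By that lemma, only $o(n^3)$ cherries of $\mathcal B$ are not robust. Let $\mathcal A'$ consist of the blocks of $\mathcal A$ lying in at most $n/10$ non-robust cherries. It omits $o(n^2)$ blocks.

Let $F$ be sparse, and let $B,B'\in\mathcal A'$, possibly equal, contain $x$. Choose a block $B''\notin F$ through $x$ that forms robust cherries with both, and whose other two points are outside $F$.

To represent $B$, represent $B-B''$ avoiding $F\cup\{x\}$, and add $B''$ to $M^+$.

To represent $B-B'$ when $B\ne B'$, first represent $B-B''$ avoiding $F$ and the points of $B'$. Then represent $B''-B'$ avoiding $F$ and all points of the first representation. Take the union. ∎

Apply Lemma 10 twice, to get $\mathcal B_2=\mathcal B_1'$ and $\mathcal B_3=\mathcal B_2'$. Choose $\varepsilon=o(1)$ with $|\mathcal B\setminus\mathcal B_3|\le\varepsilon^2n^2$. Let $D$ be the set of points lying in more than $\varepsilon n$ blocks outside $\mathcal B_3$, so that $|D|\le3\varepsilon n$. Put $Y=X\setminus D$, and let $\mathcal G$ be the set of blocks of $\mathcal B_3$ inside $Y$. Then $(Y,\mathcal G)$ is $4\varepsilon$-dense.

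**From now on $V,V_0,Q,L,L_0,G,\Gamma,\Gamma_0,\pi$ refer to $(Y,\mathcal G)$.** The blocks in $\mathcal G$ and the pairs inside $Y$ are *good*. A set $S$ of good elements is *null* if $\pi(S)=0$. A linear form is *cheap* if it is a signed sum of a small number of good blocks, with repetitions allowed.

**Lemma 11.** *Every cheap unit form is flexible in $\mathcal B_1$.*

*Proof.* Let $u=\sum\pm B_i$, let $P=\bigcup B_i$, and let $F$ be sparse. Replace each $B_i$ in turn by a representation in $\mathcal B_2$ that avoids $F$, the points of $P$, the block $B_i$ itself, and all points used earlier.

In the resulting signed sum, every block has at most one point in $P$. Every point used outside $P$ is not in $F$, and lies in at most one block of each sign.

While some $x\in P$ lies in a positive block $B$ and a negative block $B'$, replace $B-B'$ by a representation in $\mathcal B_1$ that avoids $F$, $P$ and all points used earlier. The new blocks miss $P$, so the process ends after a small number of steps. The properties above persist. At the end each $x\in P$ lies in exactly $|u(x)|$ blocks, so we have the required representation. ∎

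## 6. Short relations

We do not claim that small members of $L_0$ are cheap. The quadratic analogue does hold, because large coefficients can be moved from one factor to the other.

**Lemma 12.** *Every small $w\in V_0L_0$ is a sum of a small number of products $(a-a')(B-B')$, with $a,a'\in Y$ and $B,B'\in\mathcal G$.*

*Proof.* Write $w\approx w'$ if $w-w'$ is such a sum. We only chain a small number of these relations. Clearly $\alpha u\approx0$ if $\alpha,u\in V_0$, with $\alpha$ small and $u$ cheap.

*Step 1: few generators.* Fix a good block $B_0\ni o$, and start with $S=\{o\}$. Suppose $|S|\le2n/3$. For each $x\in S$, at least $n/4$ points $c$ give a good block $\{x,c,x\circ c\}$ with $x\circ c\notin S$. So one point $c$ works for at least $|S|/4$ points $x$. Add the corresponding points $x\circ c$ to $S$.

After $O(\log n)$ rounds we have $|S|>2n/3$. Then every $y\in Y$ lies in a good block whose other two points are in $S$.

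Let $P$ consist of $B_0$ and the $O(\log n)$ chosen points $c$. Each $y\in Y$ differs, by a signed sum of $O(\log n)$ good blocks, from a form $\rho(y)\in\mathbb Z^P$ of norm $O(\log n)$. Adding a multiple of $B_0$, we may assume $s(\rho(y))=1$. Extend $\rho$ linearly.

*Step 2: $\alpha u\approx0$ for all small $\alpha\in V_0$ and small $u\in L_0$.* The form $u-\rho(u)\in V_0$ is cheap, so it suffices to treat $\rho(u)$. This lies in the lattice $\Lambda\subseteq\mathbb Z^P$ generated by the forms $\rho(B-B_0)$, $B\in\mathcal G$. These generators are cheap, lie in $V_0$, and have norm $O(\log n)$. All minors formed from them are at most $M=\exp(O(\log^2n))$ in absolute value.

A maximal independent set of generators therefore spans a sublattice of index at most $M$. Adding at most $\log_2M$ further generators gives all of $\Lambda$. In an expression for $\rho(u)$, the coefficients of the further generators may be taken in $[0,M)$. Cramer's rule then bounds the other coefficients by $\exp(O(\log^2 n))$. After changing signs,
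$$\rho(u)=\sum_{i=1}^kc_ir_i,\qquad0\le c_i<2^m,$$
where $k$ and $m$ are small and each $r_i\in V_0$ is cheap.

Put $u_j=\sum_i\lfloor c_i/2^j\rfloor r_i$. Then $u_j-2u_{j+1}$ is a subsum of the $r_i$, and so is cheap. By induction $\|u_j\|\le\max(\|u_0\|,\sum\|r_i\|)$, so all the $u_j$ are small.

Put $\alpha_0=\alpha$. By Lemma 6(b), choose differences of two points $\alpha_{j+1}$ such that $2\alpha_j-\alpha_{j+1}$ is cheap. Then
$$\alpha_ju_j\approx2\alpha_ju_{j+1}\approx\alpha_{j+1}u_{j+1}.$$
Since $u_m=0$, Step 2 follows.

*Step 3.* Represent each $g\in G$ by a difference of two points $[g]$, with $[0]=0$. Step 2 gives $[g][h+h']\approx[g][h]+[g][h']$, and in particular $[2g][h]\approx[g][2h]$. Using the binary expansion of $c$, we obtain $[cg][h]\approx[g][ch]$ for $0\le c\le n^2$ in $O(\log n)$ such steps.

Write $G=\bigoplus_{i=1}^d\langle g_i\rangle$, with orders $q_d\mid\cdots\mid q_1$ and $d=O(\log n)$. By the substitution in (F1), $w$ is a signed sum of $\|w\|$ products $(x-o)(y-o)$. By Step 2, we may replace each factor by the chosen representative of its class. Expanding in the $g_i$ and collecting terms gives
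$$w\approx\sum_{i\le j}[g_i][c_{ij}g_j]$$
for some integers $c_{ij}$.

Now $\operatorname{Sym}^2G=\bigoplus_{i\le j}\langle g_ig_j\rangle$, where $g_ig_j$ has order $q_j$, and $w$ has image zero in this group. So every $c_{ij}g_j$ is zero, and $w\approx0$. ∎

## 7. Absorbers

A *signed set* is a vector $w\in\{0,\pm1\}^{\mathcal E}$, with positive part $w^+$ and negative part $w^-$. Signed sets of pairs are identified with quadratic forms.

A *switcher* for $w$ is a set $W$ of elements, disjoint from $w^+\cup w^-$, such that $W\cup w^+$ and $W\cup w^-$ are both matchable. We call $w$ *switchable* if, for every sparse $F$, it has a small switcher avoiding $F$ off $\operatorname{pt}(w)$.

A sum of signed sets $w=\sum w_i$ is *clean* if the $w_i^+$ are pairwise disjoint and the $w_i^-$ are pairwise disjoint. Its *cancelled set* is $I=(\bigcup w_i^+)\cap(\bigcup w_i^-)$.

> **Gluing.** Suppose that for every sparse $F$, $w$ is a clean sum of a small number of small switchable signed sets, with cancelled set avoiding $F$ off $\operatorname{pt}(w)$. Then $w$ is switchable.

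To see this, choose switchers $W_i$ in turn, avoiding $F$, all the sets $w_j^\pm$, and the earlier switchers. Then $I\cup\bigcup W_i$ is a suitable switcher for $w$.

Suppose $F$ is sparse and a construction has so far involved a small set of points. A point of $Y$ is *fresh* if it is not in $F$, has not been involved, and forms no pair in $F$ with a point that has. All but $o(n)$ points are fresh. So each $x\in Y$ lies in a good block $\{x,y,z\}\notin F$ with $y$ and $z$ fresh.

To *clone* a small form $\alpha\in V_0$, write it as a sum of terms $\pm x$, and replace each term in turn by $\mp(y+z)$ using such a block. The result is a small unit form $\hat\alpha\in V_0$ on fresh points, and $\alpha-\hat\alpha$ is cheap.

A *rectangle* is a product $\alpha\xi$ of small unit forms in $V_0$ with disjoint supports.

**Lemma 13.** *(a) If $\alpha\in V_0$ and $u$ are small unit forms with disjoint supports, and $u$ is cheap, then $\alpha u$ is switchable.*

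*(b) If $\alpha\xi$ and $\alpha'\xi'$ are rectangles with no common pair, and $\alpha-\alpha'$ and $\xi-\xi'$ are cheap, then $\alpha\xi-\alpha'\xi'$ is switchable.*

*Proof.* (a) By gluing, we may assume $\alpha=a-a'$. By Lemma 11, take a representation $(M^+,M^-)$ of $u$ avoiding $F$, the points $a$ and $a'$, and all points forming a pair in $F$ with $a$ or $a'$. Let $W$ consist of the blocks of $M^+\cup M^-$, together with the pairs $ax$ and $a'x$ for all $x$ covered by both $M^+$ and $M^-$.

Giving $M^+$ the apex $a$ and $M^-$ the apex $a'$ covers exactly $W\cup(\alpha u)^+$. Exchanging the apexes covers exactly $W\cup(\alpha u)^-$.

(b) Take clones $\hat\alpha$ and $\hat\xi$. Apply (a) and gluing to the clean sum
$$\alpha\xi-\alpha'\xi'=\alpha(\xi-\hat\xi)+\hat\xi(\alpha-\hat\alpha)+\hat\alpha(\hat\xi-\xi')+\xi'(\hat\alpha-\alpha').\qquad∎$$

**Lemma 14.** *Every small null set $S$ is switchable. That is, for every sparse $F$ there is a small set $W$, disjoint from $S$ and avoiding $F$ off $\operatorname{pt}(S)$, such that $W$ and $W\cup S$ are matchable.*

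*Proof.* We make two reductions by gluing.

First, for each block $B\in S$ subtract an edge $e(B,a)$ with a fresh apex. Edges are switchable, with empty switcher. So it suffices to treat a small signed set $w$ of good pairs with $w\in V_0L$.

For such $w$ we have $\partial w=3\sum_j(a_j-a'_j)$, a small sum with $a_j\ne a_j'$ in $\operatorname{pt}(w)$. Subtract $\sum_j(a_j-a_j')B_j$, where the $B_j$ are disjoint good blocks on fresh points. By Lemma 13(a) and (F1), we may now assume that $\partial w=0$ and $w\in V_0L_0$.

Every point lies in equally many positive and negative pairs of $w$. So $w$ splits into closed alternating trails $\sum_i(a_ix_i-x_ia_{i+1})$, with cyclic indices. Splitting further, we may assume that the $a_i$ in each trail are distinct. With a fresh point $z$, such a trail equals the clean sum $\sum_i(a_i-a_{i+1})(x_i-z)$. Using a different $z$ for each trail, we write $w$ as a clean sum of rectangles $\sum_{i\in I}\alpha_i\xi_i$.

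By Lemma 12, there is a small family of further products $\alpha_j\xi_j$, $j\in J$, with factors in $V_0$ of bounded norm and every $\xi_j$ cheap, such that
$$\sum_{i\in I\cup J}\alpha_i\xi_i=0.\tag{1}$$

Write each factor in (1) as a sum of terms $\pm(x-o)$ with $x\ne o$. Replace every occurrence of a form $x-o$ by its own clone. This gives rectangles $\hat\alpha_i\hat\xi_i$ on disjoint sets of fresh points, with $\alpha_i-\hat\alpha_i$ and $\xi_i-\hat\xi_i$ cheap.

Expand $\sum_{I\cup J}\hat\alpha_i\hat\xi_i$ into terms $\pm(\text{clone of }x-o)(\text{clone of }y-o)$. These are rectangles with no common pairs. The products $(x-o)(y-o)$, indexed by multisets $\{x,y\}$, are linearly independent. So by (1), the terms can be paired off, with paired terms having opposite signs and the same $\{x,y\}$. By Lemma 13(b), the sum $d_l$ of each such pair is switchable. Finally,
$$w=\sum_{i\in I}(\alpha_i\xi_i-\hat\alpha_i\hat\xi_i)+\sum_{j\in J}(-\hat\alpha_j\hat\xi_j)+\sum_ld_l$$
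is a clean sum. Its terms are switchable by Lemma 13, and its cancelled set avoids $F$ off $\operatorname{pt}(w)$ by freshness. Gluing completes the proof. ∎

**Proposition 15.** *Let $Z$ be a sparse set of good elements, and $F_0$ a sparse set of elements. There is a sparse set $A$ of elements, disjoint from $Z\cup F_0$, such that $A\cup S$ is matchable for every null $S\subseteq Z$. In particular, $A$ is matchable.*

*Proof.* Let $Z$ be $d$-bounded, where $d=\lceil n^{1-c}\rceil$. We construct a set $A_0$ and a family of small null sets such that, for every null $S\subseteq Z$, the set $A_0\cup S$ is partitioned by members of the family.

*Types.* Write $\Gamma_0=\bigoplus_i\langle\gamma_i\rangle$, with $O(\log^2n)$ summands of orders $q_i\le n^2$. Introduce formal *types*, with values in $\Gamma$ as follows:

* $\theta_x$ has value $x^2$, for $x\in Y$;
* $\kappa$ has value $3o^2$;
* $\beta_{ij}$ has value $2^j\gamma_i$, for $0\le j\le m_i=\lfloor\log_2q_i\rfloor$.

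The number of types $\beta_{ij}$ is small, and every member of $\Gamma_0$ is the value of a sum of distinct ones. By (F2), the following all lie in $\Gamma_0$:
$$xy+x^2+y^2-3o^2,\qquad -oB-\sum_{x\in B}x^2+6o^2,\qquad 3x^2-3o^2.$$
So for each $z\in Z$ we can fix a small integer combination $c_z$ of types, with value $\pi(z)$, in which $\theta_x$ has coefficient $\pm1$ if $x\in z$ and $0$ otherwise.

We also have the following small *relations*, meaning combinations of value zero:

1. for each $x\in Y$, the combination $3\theta_x-\kappa$ plus a suitable sum of distinct $\beta_{ij}$;
2. for each $i$, the sum of the $\beta_{ij}$ given by the binary expansion of $q_i$;
3. the combinations $2\beta_{ij}-\beta_{i,j+1}$, for $j<m_i$.

Let $S\subseteq Z$ be null. We express $\sum_{z\in S}c_z$ using relations. The maps $\partial\bmod3$ and $s$ are well defined on $\Gamma$. The first shows that the coefficient of each $\theta_x$ is divisible by $3$. Clear these coefficients, using each relation of kind 1 at most $d$ times, with a sign. The map $s$ then shows that the coefficient of $\kappa$ is zero.

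What remains is $\sum b_{ij}\beta_{ij}$, with $\sum|b_{ij}|\le N$ for some $N=dn(\log n)^{O(1)}$ independent of $S$. For each $i$ we have $\sum_jb_{ij}2^j=t_iq_i$ for an integer $t_i$ with $|t_i|\le N$. Subtracting $t_i$ times the relation of kind 2, we may assume $\sum_jb_{ij}2^j=0$ and $|b_{ij}|\le2N$. This is a combination of relations of kind 3. The coefficients are the integers $2^{-j-1}\sum_{l\le j}b_{il}2^l$, which have absolute value at most $2N$.

Let $(c_j)_{j\in J}$ list, with each sign, $d$ copies of each relation of kind 1 and $2N$ copies of each other relation. We have shown:
$$\text{for every null }S\subseteq Z\text{ there is }J_S\subseteq J\text{ with }\sum_{i\in S\cup J_S}c_i=0.\tag{2}$$

*Networks.* For $M$ a power of two, there is an acyclic digraph with $M$ inputs, $M$ outputs, $O(M\log 2M)$ nodes, and in- and out-degrees at most $2$, in which any $k$ inputs can be joined to any $k$ outputs by $k$ disjoint paths (cf. [1]).

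For $M=1$, take one arc. To pass from $M$ to $2M$, take two copies, join new inputs $i$ and $i+M$ to the $i$th input of both copies, and treat the outputs symmetrically. One can then route $\lceil k/2\rceil$ paths through the first copy and $\lfloor k/2\rfloor$ through the second.

Write each $c_i$, for $i\in Z\cup J$, as a sum of terms $\pm\theta$, where $\theta$ is a type. For each type take a smallest such network in which each positive term of that type has its own input and each negative term has its own output. There are $dn(\log n)^{O(1)}$ nodes in total, and $d(\log n)^{O(1)}$ nodes of each type $\theta_x$.

*Tokens.* Let $\gamma$ be plus or minus the value of a type. Put $P=\{x\}$ for the type $\theta_x$, and $P=\emptyset$ otherwise. We claim that for every sparse $F$ there is a small set $T$ of good elements, avoiding $F$ off $P$, with $\pi(T)=\gamma$.

We first construct a signed set of pairs. Every member of $\Gamma_0$ is the class of a small sum of products $(a-a')(b-b')$. Cloning the factors realises it by disjoint rectangles on fresh points. Modulo $\Gamma_0$, the value $x^2$ is realised by
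$$xy+xz-yz=x^2-(x-y)(x-z),$$
with $y$ and $z$ successively fresh. Likewise, $3o^2$ is realised modulo $\Gamma_0$ by three such triangles at a fresh point $x$. Adding rectangles corrects the error in $\Gamma_0$, and changing all signs negates the value.

Now replace each negative pair $ab$ by $e(B,a)\setminus\{ab\}$, where $B\notin F$ is a good block through $b$ with two fresh points. This set has value $-ab$, so the claim follows.

By Lemma 4, we can give each node $\nu$ of each network two such *tokens* $T_\nu^+$ and $T_\nu^-$, whose values are plus and minus the value of its type. We can take all tokens pairwise disjoint and disjoint from $Z\cup F_0$, with sparse union $A_0$.

*The family.* Consider the following small null sets:

* $T_\nu^+\cup T_\nu^-$, for each node $\nu$;
* $T_\nu^+\cup T_{\nu'}^-$, for each arc $\nu\to\nu'$;
* for each $i\in Z\cup J$, the union of $T_\nu^-$ over the inputs belonging to $c_i$ and of $T_\nu^+$ over the outputs belonging to $c_i$, together with the element $i$ itself if $i\in Z$.

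Given a null $S\subseteq Z$, take the sets of the third kind for $i\in S\cup J_S$. By (2), these select equally many inputs and outputs in each network. Join them by disjoint paths. Take the sets of the second kind along these paths, and those of the first kind at all nodes off the paths. The sets taken partition $A_0\cup S$.

Each element of the sparse set $Z\cup A_0$ lies in at most four members of the family. So by Lemmas 14 and 4, the members have pairwise disjoint switchers, disjoint from $Z\cup F_0\cup A_0$, with sparse union $A_1$. Put $A=A_0\cup A_1$. To match $A\cup S$, match each part of the partition together with its switcher, and match each remaining switcher on its own. ∎

## 8. Correcting the invariant

Inclusion induces a homomorphism $\Gamma\to\Gamma_1$ that carries $\pi$ to $\pi_1$. Let $\Xi$ be its kernel. Lemma 8(b) will force our final leftover to have value in $\Xi$, and the next lemma lets us change that value to zero.

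**Lemma 16.** *There is a small number of pairwise disjoint sets $C_j,Z_j,Z_j'\subseteq\mathcal E\setminus M_0$, each of bounded size, such that:*

* *$Z_j$ and $Z_j'$ consist of good pairs;*
* *$C_j\cup Z_j$ and $C_j\cup Z'_j$ are matchable;*
* *every member of $\Xi$ is a subsum of the values $\pi(Z_j)-\pi(Z_j')$.*

*Proof.* Let $K=L_1\cap V$. We first show that $\Xi=V_0K/V_0L$. One inclusion is clear. For the other, fix a good block $B_0$. For each $x\in D$, choose $\{x,y,z\}\in\mathcal B_1$ with $y,z\in Y$, and substitute $B_0-y-z$ for $x$. This substitution fixes $Q$, preserves coefficient sums, and maps $L_1$ into $K$. So any member of $Q$ that vanishes in $\Gamma_1$ lies in $V_0K$.

A *leg* at $x\in X$ is a block through $x$ whose other two points, its *leaves*, are in $Y$. A *tripod* consists of a block, its *centre*, and three disjoint legs, one at each point of the centre. If its four blocks are in $\mathcal B_1$, then the sum of its six leaves lies in $K$.

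Let $|E'|\le\log^4n$. We claim that $K$ is generated by $L$ and the leaf sums of tripods in $\mathcal B_1\setminus E'$. Let $K'\subseteq K$ be the group they generate.

Every point has $(1/2-o(1))n$ legs in $\mathcal B_1\setminus E'$. Hence any two of these legs at $x$ extend to tripods that agree in their other three blocks. So $f(x)=-y-z\in V/K'$ does not depend on the choice of such a leg $\{x,y,z\}$. For $x\in Y$, a good leg shows that $f(x)=x$.

Every block of $\mathcal B_1\setminus E'$ is the centre of a tripod in $\mathcal B_1\setminus E'$, so the linear extension of $f$ vanishes on it. By Lemma 8(a), $f$ vanishes on $L_1\supseteq K$. Thus $K=K'$, as claimed.

Since $|K/L|\le3n^2$, at most $\ell=\lceil\log_2(3n^2)\rceil$ of these leaf sums generate $K$ modulo $L$. By (F3) and Lemma 6, every member of $\Xi$ is therefore a sum of at most $\ell$ terms $(a-a')u$, where $u$ is the leaf sum of a tripod in $\mathcal B_1\setminus E'$. Moreover, $a$ and $a'$ can be taken to be distinct points of $Y$ outside the tripod and outside any prescribed small set. In particular, $\log|\Xi|=O(\log^2n)$.

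Each such term gives a *gadget* $(C,Z,Z')$. The set $C$ consists of the four blocks of the tripod and the six pairs joining $a$ and $a'$ to its centre. The sets $Z$ and $Z'$ are the sets of pairs $au$ and $a'u$. Giving the legs apex $a$ and the centre apex $a'$ covers $C\cup Z$. Exchanging the apexes covers $C\cup Z'$.

Choose gadgets successively. Let $E'$ be the set of blocks in earlier gadgets, and keep $a$ and $a'$ away from the points of $M_0$ and of earlier gadgets. This makes all the sets disjoint.

Suppose the current set $T\subseteq\Xi$ of subsums has density $\sigma<1$. The function $h\mapsto|(T+h)\setminus T|$ is subadditive, and its average over $\Xi$ is $(1-\sigma)|T|$. Hence some available gadget increases the density by at least $\sigma(1-\sigma)/\ell$. We reach $T=\Xi$ after $O(\ell\log|\Xi|)=O(\log^3n)$ steps. In particular, $|E'|\le\log^4n$ throughout. ∎

## 9. Covering almost everything

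**Lemma 17.** *Let $M$ be a sparse matchable set, and let $R$ be a sparse set of good elements disjoint from $M$. There is a matchable set $M'$, disjoint from $M\cup R$, such that $M\cup M'$ contains every element meeting $D$, and each point of $Y$ lies in $o(n)$ elements of $M'$.*

*Proof.* Call an element *available* if it is outside $M\cup R$ and has not yet been used.

First we cover each available element with at least two points in $D$. For a block, use an apex in $Y$. For a pair $xx'$, use an edge $e(\{x',y,z\},x)$ with $y,z\in Y$. In each case there are at least $n/2-o(n)$ options, and the other three elements have at most one point in $D$. By (∗) and Lemma 4 with $d=2|D|+1$, we can choose disjoint such edges with $o(n)$-bounded union.

Now treat the points $x\in D$ in turn, using only elements inside $Y\cup\{x\}$. Each round will use $O(1)$ elements at each point of $Y$. So each point of $Y$ always lies in $o(n)$ unavailable elements.

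Let $N_x$ be the set of $a$ for which $xa$ is available, and let $\mathcal B_x$ be the set of available blocks through $x$. Then $|N_x|=n-o(n)$ and $|\mathcal B_x|=n/2-o(n)$. At $x$, an edge of $H$ covers either nothing, or one pair and one block, or three pairs. Since $n-1\equiv r\pmod3$, it follows that $|N_x|\equiv|\mathcal B_x|\pmod 3$.

There are $(1-o(1))n^2/6$ available blocks inside $N_x$. By Theorem 5, $(1-o(1))n/3$ of them are pairwise disjoint. Give apex $x$ to exactly $(|N_x|-|\mathcal B_x|)/3$ of these. The set $N_x'$ of remaining points of $N_x$ has size $|\mathcal B_x|$.

Take a largest matching of available edges $e(B,a)$ with $B\in\mathcal B_x$ and $a\in N'_x$. Call $B$ and $a$ *compatible* if $a\notin B$ and the two pairs from $a$ to $B\setminus\{x\}$ are available and unused by this matching. Each block and each point is incompatible with only $o(n)$ partners.

Suppose $B$ and $a$ are unmatched. By maximality, $B$ is compatible with no unmatched point, so only $o(n)$ points are unmatched. Hence the matching has an edge $e(B',a')$ such that both $(B,a')$ and $(B',a)$ are compatible. The edges $e(B,a')$ and $e(B',a)$ are disjoint, because $a'\notin B'\cup\{a\}$. Using them in place of $e(B',a')$ enlarges the matching, a contradiction. So the matching covers all remaining elements at $x$. ∎

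**Lemma 18.** *Let $U$ be a balanced set of elements inside $Y$, such that each point of $Y$ lies in $o(n)$ elements outside $U$. Then $H[U]$ has a matching whose uncovered set is $O(n^{1-1/1600})$-bounded.*

*Proof.* Each element of $U$ lies in $o(n)$ edges of $H$ outside $H[U]$. We first find a fractional perfect matching of $H[U]$ with all weights $(1+o(1))/n$.

Let $w:U\to[-1,1]$ satisfy $\sum_{\text{pairs}}w=3\sum_{\text{blocks}}w$. Extend $w$ by zero to $\mathcal E$, and put $w(xx)=0$. For $a,x\in X$ define
$$h(x)=\frac1n\sum_{B\ni x}w(B),\qquad m(x)=\frac1{2n}\sum_aw(ax),$$
$$g(a,x)=\tfrac12w(ax)-m(x)+m(a)-h(a),\qquad\bar g(a)=\frac1n\sum_xg(a,x).$$
Since $\sum h=\sum m$, we have $\sum_ag(a,x)=0$. Also $g(a,x)+g(x,a)=w(ax)-h(a)-h(x)$. For $B\in\mathcal B$ and $a\in X$ put
$$\psi(B,a)=\frac1n\Bigl(w(B)+2\sum_{x\in B}g(a,x)-4\bar g(a)\Bigr)=O(1/n).$$
Using $\sum_{B\ni x}\sum_{y\in B}g(a,y)=(r-1)g(a,x)+n\bar g(a)$, we obtain
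$$\sum_a\psi(B,a)=w(B),\qquad\sum_{B\ni x}\psi(B,a)=h(x)+g(a,x)+O(1/n).$$
Add the second identity to the one with $a$ and $x$ exchanged; the total is $w(ax)+O(1/n)$. Hence the weights $\psi$, restricted to the edges of $H[U]$, put total weight $w(t)+o(1)$ on each $t\in U$.

The error again satisfies $\sum_{\text{pairs}}=3\sum_{\text{blocks}}$, because every edge is balanced. Iterating and summing a geometric series, we realise $w$ exactly, by weights of size $O(1/n)$.

The constant weight $1/n$ on $H[U]$ has deficit $o(1)$ at each element. Since $U$ is balanced, this deficit can be corrected as above, using weights of size $o(1/n)$. This gives the fractional perfect matching.

Keep each edge independently with probability $n/2$ times its weight. By Chernoff's bound, some outcome has all degrees $n/2\pm n^{2/3}$. Apply Theorem 5 with $\Delta=n/2+n^{2/3}$ and the functions $\omega_x(e)=|\{t\in e:x\in t\}|$, $x\in Y$. At each point, the resulting matching misses an $O(n^{-1/1600})$ fraction of the elements of $U$. ∎

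## 10. Proof of Theorem 1

Take $M_0$ from Lemma 8 and the gadgets $(C_j,Z_j,Z'_j)$ from Lemma 16. Let $F_0$ be the union of $M_0$ and all the gadgets. It is small.

*The reserve.* Put $p=n^{-1/20000}$. Let $R_0$ contain each good element outside $F_0$ independently with probability $p$.

Every element $t$ inside $Y$, good or not, lies in at least $n/3$ edges whose other three elements are good and outside $F_0$. These triples are disjoint. By Chernoff's bound, we may fix $R_0$ with the following properties:

* $R_0$ is sparse, and has $(1+o(1))pn^2/6$ blocks and $(1+o(1))pn^2/2$ pairs;
* every element $t$ inside $Y$ lies in at least $p^3n/4$ edges $e$ with $e\setminus\{t\}\subseteq R_0$.

Extend $R_0\cup\bigcup Z_j$ to a sparse set $R$ with exactly $\lceil pn^2/4\rceil$ blocks and three times as many pairs. This can be done by adding elements from a second such sample, of density $2p$. The set $R$ is balanced and consists of good elements.

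*The absorber.* Apply Proposition 15 to $Z=R\cup\bigcup Z_j'$ and $F_0$, obtaining $A$. The set
$$M=M_0\cup A\cup\bigcup_j(C_j\cup Z_j')$$
is sparse, matchable and disjoint from $R$.

*Covering.* Apply Lemma 17 to obtain $M'$. The set $U=\mathcal E\setminus(M\cup M'\cup R)$ is balanced and satisfies the hypotheses of Lemma 18. So a matching in $H[U]$ covers all of $U$ except an $O(n^{1-1/1600})$-bounded set.

We have $n^{1-1/3200}=o(p^3n)$. Hence (∗) and Lemma 4 let us cover the remaining elements of $U$ by disjoint edges whose other elements lie in $R_0$.

We have now partitioned $\mathcal E\setminus M_0$ into:

* the set $A$;
* the sets $C_j\cup Z_j'$;
* one further matchable set;
* a leftover $S$, with $\bigcup Z_j\subseteq S\subseteq R$.

*Correction and absorption.* The map $\pi_1$ vanishes on every edge inside $\mathcal E\setminus M_0$. So Lemma 8(b) gives $\pi_1(S)=0$, that is, $\pi(S)\in\Xi$. By Lemma 16, there is a set $J$ of indices with
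$$\pi(S)=\sum_{j\in J}\bigl(\pi(Z_j)-\pi(Z'_j)\bigr).$$
For $j\in J$, use the matchable set $C_j\cup Z_j$ in place of $C_j\cup Z_j'$. The leftover becomes
$$S'=\Bigl(S\setminus\bigcup_{j\in J}Z_j\Bigr)\cup\bigcup_{j\in J}Z'_j,$$
which is a null subset of $Z$. By Proposition 15, $A\cup S'$ is matchable.

Hence $\mathcal E$ is matchable. Assigning to each block its apex gives a nesting. Necessity was proved in §2, so Theorem 1 follows. ∎
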